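\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\fy}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\EQ}[1]{\begin{equation}\begin{split} #1 \end{split}\end{equation}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title[Energy decay in convex domains]{Exponential energy decay in convex domains for damped waves with nonlinearities of arbitrary growth}
\author{Claude}
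\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove uniform exponential decay of the energy for the defocusing Klein-Gordon equation in an arbitrary convex domain of $\R^N$, with a damping that acts in an arbitrarily thin boundary layer and, if the domain is unbounded, near infinity. There is no restriction on the dimension, on the regularity of the boundary or on the growth of the nonlinearity, and in bounded domains the mass may vanish. The rate is independent of the data, and the nonlinearity enters it only through a coercivity constant. For a smooth bounded convex domain and a layer of width $\de$ we obtain the rate $c\de^3$, which is optimal already for the linear equation. We also treat obstacles, so that our results contain the theorem of Aloui-Ibrahim-Nakanishi \cite{AIN} on the exterior of a star-shaped set. The main tool is a Morawetz-type identity whose weight is the reciprocal of the first Dirichlet eigenfunction.
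\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the decay of energy for real solutions of
\EQ{\label{eq}
 u_{tt}+a(x)u_t-\De u+\mu u+f'(u)=0\ \text{ in }(0,\infty)\times\Om,\qquad u(t)\in H^1_0(\Om).}
The domain has the form $\Om=D\setminus\OO$. Here $D\subset\R^N$ ($N\ge1$) is open, and the closed set $\OO$ is either empty or star-shaped, that is, $s\OO\subset\OO$ for $0\le s\le1$. Let $d(x)=\dist(x,\R^N\setminus D)$, with $d=\infty$ if $D=\R^N$. Given $R,\de,a_0,M>0$, we assume
\EQ{\label{asm a}
 0\le a\le M,\qquad a\ge a_0\ \text{ on }\Om\setminus K,\qquad K:=\{|x|\le R,\ d(x)\ge\de\}.}
The mass is $\mu=1$, and we also allow $\mu=0$ when $D\subset B_R=\{|x|<R\}$. The energy
\[
 E(u;t)=\int_\Om |u_t|^2+|\na u|^2+\mu|u|^2+2f(u)\,dx
\]
formally obeys
\EQ{\label{energy id}
 E(u;T)+2\int_0^T\!\!\int_\Om a|u_t|^2\,dxdt=E(u;0).}
Concerning the nonlinearity, we assume that $f\in C^2(\R)$, $f(0)=f'(0)=0$ and
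\EQ{\label{cond f}
 g(u):=uf'(u)-2f(u)\ge0,\qquad 0\le f(u)\le C_0(|u|^2+g(u)).}
We also consider the weaker condition
\EQ{\label{cond f2}
 g(u)\ge0,\qquad 0\le f(u)\le C_0(|u|^2+|u|^p+g(u)),}
where $2\le p<\infty$ and $(N-2)p\le 2N$. These conditions come from \cite{AIN}, and they put no bound on the growth. For instance, \eqref{cond f} holds for $|u|^{2+\alpha}$ and for $|u|^{2+\alpha}e^{u^2}$, for every $\alpha>0$.

By a weak solution we mean a distributional solution such that $(u,u_t)$ is weakly continuous in $H^1_0\times L^2$ and $f'(u)\in L^1_{loc}$. We call a finite energy solution \emph{regular} if $(u,u_t)$ is strongly continuous and $f'(u)\in L^1_{loc}([0,\infty);L^2(\Om))$.

Aloui-Ibrahim-Nakanishi \cite[Theorem 1.1]{AIN} constructed exponentially decaying weak solutions under \eqref{cond f} or \eqref{cond f2} in the case $D=\R^N$. Their Morawetz estimate expresses the dispersion of waves to infinity. They pointed out that it seems hard to use in bounded domains or with trapped rays, and regarded this as a major drawback in comparison with the theory for moderate growth.

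\subsection{Convex case}
We show that such an estimate exists in every bounded convex domain. It leads to our main result.

\begin{thm}[convex case]\label{thm convex}
Let $N\ge1$ and let $\Om=D\subset\R^N$ be any convex open set, bounded or not. Assume \eqref{asm a} and \eqref{cond f}. Then there is $\ga>0$, depending only on $N,R,\de,a_0,M$ and $C_0$, such that all initial data of finite energy give rise to a global weak solution of \eqref{eq} with
\EQ{\label{exp dec}
 E(u;t)\le 2e^{-\ga t}E(u;0)\qquad(t\ge0).}
Every regular solution satisfies \eqref{exp dec} as well. Under \eqref{cond f2} the same is true, with $\ga$ depending in addition on $p$ and on an upper bound for $E(u;0)$.
\end{thm}

We recall what is known in domains with a reflecting outer boundary and on compact manifolds. Zuazua \cite{Z} treated damping near the boundary when $f'$ maps $H^1$ into $L^2$. In three dimensions, Dehman-Lebeau-Zuazua \cite{DLZ} reached all energy subcritical powers, and Joly-Laurent \cite{JL} needed only the geometric control condition when the nonlinearity is subcritical and analytic. For the critical power see Laurent \cite{L}, and \cite{CC} for Kelvin-Voigt damping. These proofs dispose of a lower order term $\iint|u|^2$ by compactness and unique continuation, which restricts the growth of $f$. For the linear equation that term can also be removed by a nonlocal functional, as in Coron \cite{C}, but this uses the linearity. To our knowledge, no published result stabilizes energy supercritical equations in a bounded domain by a localized linear damping.

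Our proof uses local multipliers only. Let $\psi>0$ be the first Dirichlet eigenfunction of $D$, with eigenvalue $\la$, and let $v=u/\psi$. There are three ingredients.
\begin{enumerate}
\item The multiplier $-\psi^{-1}\na\psi\cdot\na v+\frac\la2v$, which belongs to the vector field $\na(1/\psi)$. By the log-concavity of $\psi$, due to Brascamp-Lieb \cite{BL}, it produces a sum of nonnegative terms, the zeroth order ones included.
\item A truncation of this singular multiplier inside the damping layer, which preserves the signs up to a small error.
\item An equipartition estimate with the weight $1/\psi$, which absorbs that error.
\end{enumerate}
Multipliers with a favorable nonlinear term go back to Morawetz \cite{M}, and the idea of combining them with equipartition to get a rate independent of the growth is that of \cite{AIN}. The quotient $u/\psi$ was used together with log-concavity by Singer-Wong-Yau-Yau \cite{SWYY} to estimate the spectral gap. Weights that are singular at a convex boundary appear in the Carleman estimates of \cite{ESV,JS} for linear waves with inverse square potentials.

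\subsection{Obstacle case}
The same argument covers the following non-convex domains.

\begin{thm}[obstacle case]\label{thm obst}
Let $N\ge1$ and $\Om=D\setminus\OO$, and assume \eqref{asm a} and \eqref{cond f}. The conclusion of Theorem \ref{thm convex} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $D$ is a ball centered at the origin, and $\de>0$ is arbitrary;
\item[(ii)] $D$ is any open set, $\mu=1$, and $\de\ge C_N\log\big((2+R)(2+C_0)\big)$, where $C_N$ depends only on $N$.
\end{enumerate}
Under \eqref{cond f2} the same is true, with $\ga$ and the lower bound for $\de$ in {\rm(ii)} depending also on $p$ and on an upper bound for $E(u;0)$.
\end{thm}

If $D=\R^N$, then $K$ does not depend on $\de$. Hence (ii) contains \cite[Theorem 1.1]{AIN}, without evenness of $f$ or regularity of $\OO$. It also admits further obstacles of any shape, provided the damping layer around them has logarithmic width. Part (i) shows that the damped region $|x|>R$ of \cite{AIN} can be cut down to an arbitrarily thin shell, closed by a reflecting wall.

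\subsection{Thin layers}
For smooth convex domains we determine the order of the best rate as $\de\to0$.

\begin{thm}[sharp rate]\label{thm rate}
Let $\Om=D\subset B_R$ be convex with $C^3$ boundary, and let $0<\de\le1$. Under \eqref{asm a} and \eqref{cond f}, Theorem \ref{thm convex} holds with
\[
 \ga=c\,\de^3,\qquad c=c(D,a_0,M,C_0)>0.
\]
Conversely, if $f=0$, $a=a_01_{\{d<\de\}}$, and \eqref{exp dec} holds for all solutions, then $\ga\le C(D,a_0)\de^3$.
\end{thm}

Two limitations remain. We do not know whether Theorem \ref{thm convex} holds in every non-convex domain with an arbitrarily thin layer; there $\psi$ is not log-concave, and our identity loses its sign. Also, as in \cite{AIN}, for supercritical growth we claim neither uniqueness nor the decay of every weak solution.

\section{Proof in the convex case: Theorem \ref{thm convex}}
Convexity is not used in Sections \ref{ss trunc} and \ref{ss mult}, which apply to any $\Om=D\setminus\OO$. Functions in $H^1_0(\Om)$ are extended by zero. Poincar\'e's inequality gives $\|u(t)\|_{H^1}^2\le(1+4R^2)E(u;t)$ for both values of $\mu$.

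\subsection{Truncation of nonlinearity}\label{ss trunc}
We reduce the theorems to the following a priori estimate.

\smallskip
\noindent{\bf (A)} {\it Let $f\in C^1$, $f\ge0$ and $g\ge0$. Let $u$ be a regular solution such that
\EQ{\label{int cond}
 \int_\Om f(u)\,dx\le C_1\Big(\|u\|_{H^1}^2+\int_\Om g(u)\,dx\Big)}
at all times. Then, with $T_*=T_*(N,R,\de,a_0,M,C_1)$,}
\EQ{\label{goal}
 \int_0^TE(u;t)\,dt\le T_*E(u;0)\qquad(T>0).}

Regular solutions satisfy \eqref{energy id}, by the linear energy identity and the chain rule. Applying \eqref{goal} to time translates, we get $E(u;t+2T_*)\le E(u;t)/2$. This gives \eqref{exp dec} with $\ga=(\log2)/(2T_*)$ (cf.\ \cite{K}). Condition \eqref{cond f} implies \eqref{int cond} with $C_1=C_0$. By Sobolev's inequality, \eqref{cond f2} implies it with $C_1=C_0(1+C_{N,p,R}E(u;0)^{p/2-1})$. So (A) gives the assertions on regular solutions.

To construct weak solutions, let $f_k=f$ on $[-k,k]$ and
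\[
 f_k(u)=f(\pm k)|u/k|^2+Ng(\pm k)\big(|u/k|^{2+1/N}-|u/k|^2\big)\qquad(\pm u>k).
\]
Then $f_k\in C^1$, and $g_k:=uf_k'-2f_k$ equals $g(\pm k)|u/k|^{2+1/N}$ for $\pm u>k$. Hence $f_k$ inherits \eqref{cond f} or \eqref{cond f2}, with $C_0+N$ in place of $C_0$. Moreover $f_k'$ is locally Lipschitz and $|f_k''|\le C_k(1+|u|^{1/N})$, so that $u\mapsto f_k'(u)$ is Lipschitz from bounded sets of $H^1_0$ to $L^2$. The contraction principle and \eqref{energy id} yield a global regular solution $u_k$ of the truncated equation with the data
\[
 u_k(0)=\max(-k,\min(u(0),k)),\qquad \p_tu_k(0)=u_t(0).
\]
Since $sf'(s)\ge0$, we have $f_k(u_k(0))\le f(u(0))$. By (A), the energy of $u_k$ at time $t$ is therefore at most $2e^{-\ga t}E(u;0)$, with $\ga$ independent of $k$.

We pass to the limit as in Strauss \cite{S}. A subsequence converges to some $u$ in $C_{loc}([0,\infty);L^2_{loc})$ and almost everywhere. Multiplying the equation by $u_k$ gives $\int_0^T\!\int u_kf_k'(u_k)\le C_T$. For measurable $A\subset(0,T)\times\Om$ and $k\ge l$, it follows that
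\[
 \iint_A|f_k'(u_k)|\le|A|\sup_{|s|\le l}|f'(s)|+C_T/l.
\]
By Vitali's theorem, $f_k'(u_k)\to f'(u)$ in $L^1$ on bounded sets. The equation now shows that $\LR{\p_tu_k(t),\fy}$ converges locally uniformly in $t$ for each $\fy\in C_c^\infty(\Om)$. Thus $u$ is a weak solution with the prescribed data, and $(u_k,\p_tu_k)(t)\rightharpoonup(u,u_t)(t)$ in $H^1_0\times L^2$ for every $t$. Weak lower semicontinuity and Fatou's lemma give \eqref{exp dec}.

\subsection{Multiplier estimates}\label{ss mult}
From now on $u$ is as in (A), and $T>0$ is fixed. We write $\iint$ for the integral over $(0,T)\times\Om$, with a subscript if $x$ is further restricted, and put
\[
 E_0=E(u;0),\qquad I=\int_0^TE(u;t)\,dt,\qquad \RR=E_0+(E_0I)^{1/2}.
\]
Constants $C_N$ depend only on $N$, and constants $C$ only on $N,R,a_0,M,C_1$. Constants $C_*$ may also depend on $\de$ and on auxiliary parameters, all of which will be fixed in terms of $N,R,\de,a_0,M,C_1$. For \eqref{goal} it suffices to prove
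\EQ{\label{goal2}
 I\le C_*\RR.}
Let $V(u)=\mu u^2/2+f(u)$. We will often use
\EQ{\label{basic}
 uV'(u)=g(u)+2V(u)\ge\mu u^2,\qquad \iint_{\Om\setminus K}u_t^2\le\frac{E_0}{2a_0}.}

Call a pair $(X,q)$ \emph{admissible} if $q$ is bounded and Lipschitz on $\Om$, $X\in C_c^\infty(\R^N;\R^N)$, and the flow $\Phi_s$ of $X$ maps $\Om$ into itself for $s\ge0$. The flow condition holds if $X$ has compact support in $D$ and either $\OO=\emptyset$ or $X(x)$ is everywhere a nonnegative multiple of $x$. We write $\na X(\xi,\xi)=\sum\p_jX_k\,\xi_j\xi_k$ and define
\EQ{\label{def Q}
 m(u)&=X\cdot\na u+qu,\qquad h=q-\tfrac12\dv X,\\
 P(u)&=\int_\Om\na X(\na u,\na u)+h|\na u|^2+u\na q\cdot\na u\,dx,\\
 Q(t)&=P(u)+\int_\Om h\,(2V(u)-u_t^2)+q\,g(u)\,dx.}
The next lemma is the classical Rellich-Morawetz identity, stated as an inequality so that no regularity of $\p\Om$ is needed.

\begin{lem}\label{lem mult}
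For an admissible pair we have
\EQ{\label{mult}
 \int_0^TQ\,dt\le-\big[\LR{u_t,m(u)}\big]_0^T-\iint au_t\,m(u)\le C(\|X\|_\infty+\|q\|_\infty)\RR.}
\end{lem}
\begin{proof}
Let $v\in H^1_0(\Om)$ with $\De v\in L^2(\Om)$. For $s\ge0$ the function $v_s=v\circ\Phi_{-s}$ lies in $H^1_0(\Om)$, so
\[
 \|\na v_s\|_2^2-\|\na v\|_2^2\ge-2\LR{\De v,v_s-v}.
\]
By a change of variables, the left side equals
\[
 s\int(\dv X)|\na v|^2-2\na X(\na v,\na v)\,dx+O(s^2),
\]
while $(v_s-v)/s\to-X\cdot\na v$ in $L^2$. Letting $s\to0$, and integrating $-qv\De v$ by parts, we obtain $-\LR{\De v,m(v)}\ge P(v)$.

Now mollify $u$ in time. Since $F=-au_t-V'(u)$ belongs to $L^1_{loc}L^2$, the mollified function has its Laplacian in $L^2(\Om)$, and the last inequality applies to it. We multiply its equation by $m$ and remove the mollification. This gives
\[
 \big[\LR{u_t,m(u)}\big]_0^T-\iint hu_t^2+\int_0^TP(u)\,dt\le\iint F\,m(u).
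\]
For almost every $t$ we have $V'(u)\in L^2$. Then $V(u)\in W^{1,1}(\R^N)$ and $\int V'(u)m(u)=\int 2hV(u)+qg(u)$. This proves the first inequality. The second follows from Cauchy-Schwarz and \eqref{energy id}.
\end{proof}

We will use Poincar\'e's inequality in the form
\EQ{\label{poinc}
 \|v\|_2\le4R_0\|\p_1v\|_2+5\|v\|_{L^2(|x|\ge R_0)}\qquad(v\in H^1(\R^N)).}
It follows by applying the usual inequality to $\min(1,(2-|x|/R_0)_+)v$. The standard multipliers now reduce \eqref{goal2} to a bound for $|u|^2$ on a transition region.

\begin{lem}\label{lem red}
Let $R_0\ge\max(1,R)$ and $G\ge1$. Let $\chi\in C_c^\infty(D\cap B_{R_0})$ and let $\theta$ be Lipschitz, both with values in $[0,1]$ and gradients bounded by $G$. Suppose that $\theta=0$ on $K$, and that $\theta=1$ wherever $\chi\ne1$. Let $S=\{\na\chi\ne0\}\cup\{\na\theta\ne0\}$. Then
\EQ{\label{red}
 I\le C_N(1+C_1)R_0^3G^3\iint_Su^2+CR_0^3G\,\RR.}
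\end{lem}
\begin{proof}
Put $J=\iint_Su^2$. For the pair $(0,\theta^2)$ we have
\[
 Q\ge\int\theta^2\big(\tfrac12|\na u|^2+uV'(u)-u_t^2\big)-2|\na\theta|^2u^2\,dx.
\]
Hence \eqref{mult} and \eqref{basic} give
\EQ{\label{cacc}
 \iint\theta^2\big(|\na u|^2+u_t^2+uV'(u)\big)\le4G^2J+C\RR.}
Next take the pair $(\chi x,N\chi/2)$. Where $\chi=1$, the integrand of $Q$ is $|\na u|^2+Ng(u)/2$. Elsewhere $\theta=1$, and the integrand differs from this expression by at most
\[
 C_NR_0G\big(|\na u|^2+u_t^2+uV'(u)+1_Su^2\big).
\]
Therefore
\EQ{\label{virial}
 \iint|\na u|^2+g(u)\le C_NR_0G^3J+CR_0G\,\RR.}
The integral of $u^2$ over $|x|\ge R_0$ vanishes if $\mu=0$, and is bounded by \eqref{cacc} if $\mu=1$. So \eqref{poinc} and \eqref{virial} yield
\[
 \iint u^2\le C_NR_0^3G^3J+CR_0^3G\,\RR.
\]
Finally, the pair $(0,-1)$ gives $\iint u_t^2\le\iint(|\na u|^2+uV'(u))+C\RR$. With \eqref{int cond} this implies
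\[
 I\le C_N(1+C_1)\iint\big(|\na u|^2+u^2+g(u)\big)+C\RR,
\]
and \eqref{red} follows.
\end{proof}

If $K$ is empty, the choice $\chi=0$, $\theta=1$ already proves \eqref{goal2}. So we assume $K\ne\emptyset$, and put $r(x)=\dist(x,K)$.

When $\mu=1$, an Agmon weight \cite{A} shows that little energy lies far from $K$. For $L\ge1$, take $X=0$ and $q=\min(1,e^{r-L})$. Since $|\na q|\le q$ and $u^2\le uV'(u)$, we have
\[
 Q\ge\int q\big(\tfrac12|\na u|^2+\tfrac12uV'(u)-u_t^2\big)dx.
\]
As $q=e^{-L}$ on $K$, we conclude that
\EQ{\label{agmon}
 \iint_{r\ge L}|\na u|^2+uV'(u)\le2e^{-L}I+C\RR\qquad(\mu=1).}

\subsection{Reduction to bounded domains}\label{ss large}
Let $\Om=D$ be convex and $\mu=1$. We may assume $\de\le1$. We claim that there is $R_2=R_2(N,R,\de,C_1)$ such that \eqref{goal2} holds whenever $D\not\subset B_{R_2}$.

Apply Lemma \ref{lem red} with $\theta=\min(1,4r/\de)$ and with $\chi\in C_c^\infty(\{r<\de\})$ such that $\chi=1$ for $r\le\de/4$ and $|\na\chi|\le4/\de$. We get
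\EQ{\label{large1}
 I\le A\iint u^2+C_*\RR,\qquad A=A(N,R,\de,C_1).}
Let $L\ge1$, $R_1=R+L+2$ and $R_2\ge R_1$, and suppose that $y\in D$ and $|y|\ge R_2$. After a rotation, $y=|y|e_1$. Choose $\fy\in C_c^\infty(B_{R_1})$ with $0\le\fy\le1$, $|\na\fy|\le1$ and $\fy=1$ on $B_{R+L}$, and set
\[
 X=\fy(x)\,(x_1+R_1)\,\frac{y-x}{|y|},\qquad q=\frac\fy2.
\]
The flow moves each point along the segment towards $y$, so this pair is admissible by convexity.

Replacing $(y-x)/|y|$ by $e_1$ changes $Q$ by at most $C_NR_1^2R_2^{-1}E(u;t)$. After this replacement, the integrand of $Q$ equals $|\p_1u|^2+g(u)/2$ in $B_{R+L}$. Outside that ball we have $r\ge L$, and the integrand is bounded in modulus by $C_NR_1(|\na u|^2+u_t^2+uV'(u))$. Thus \eqref{mult} and \eqref{agmon} give
\[
 \iint|\p_1u|^2\le C_N\big(R_1e^{-L}+R_1^2R_2^{-1}\big)I+C_*\RR.
\]
By \eqref{poinc} and \eqref{agmon},
\[
 \iint u^2\le C_N\big(R_1^3e^{-L}+R_1^4R_2^{-1}\big)I+C_*\RR.
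\]
We fix first $L$ and then $R_2$ so large that the coefficient of $I$ is at most $1/(2A)$. Then \eqref{large1} proves the claim.

\subsection{Morawetz estimate from the ground state}\label{ss ground}
It remains to treat convex $D\subset B_{R_2}$, where $R_2:=R$ if $\mu=0$. Let
\[
 -\De\psi=\la\psi,\qquad \psi\in H^1_0(D),\qquad \psi>0,\qquad \sup\psi=1.
\]
We use the theorem of Brascamp-Lieb \cite[Theorem 6.1]{BL}: {\it the first Dirichlet eigenfunction of a bounded convex domain is log-concave.} For $b:=\na\psi/\psi$ we thus have
\EQ{\label{b}
 \na b\le0,\qquad \dv b=-\la-|b|^2.}

We also need constants $\Lambda$ and $\ka\in(0,1]$, depending only on $N,R_2,\de$, such that
\EQ{\label{psi bounds}
 \Lambda^{-1}\le\la\le\Lambda,\qquad |\na\psi|^2+\tfrac\la2\psi^2\le\Lambda,\qquad \psi\ge\ka\ \text{ on }K.}
The bounds on $\la$ hold because $D$ lies in $B_{R_2}$ and contains a ball of radius $\de$. If $\ell$ is the distance to a supporting hyperplane of $D$, the maximum principle gives $\psi\le\frac\la2\ell(2R_2-\ell)$. Hence $\psi\le\la R_2d$. The interior gradient estimate in the ball of radius $d(x)$ about $x$ then gives $|\na\psi(x)|\le C_N\la R_2$. Finally, a maximum point of $\psi$ satisfies $d\ge1/(\la R_2)$. Since $d$ is concave on $D$, we have $d\ge\min(\de,1/(\la R_2))$ on the segment from that point to any point of $K$. Harnack's inequality along the segment provides $\ka$.

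Let $\rho$ be a smooth function on $(0,1]$, and define
\[
 \rho_+(s)=\frac{\rho+s\rho'}2=\frac{(s\rho)'}2,\qquad
 \rho_-(s)=\frac{\rho-s\rho'}2=-\frac{s^2}2\Big(\frac\rho s\Big)'.
\]
These functions will be evaluated at $s=\psi(x)$. We put
\[
 \xi=\na u-bu,\qquad z=b\cdot\xi,\qquad Zu=\tfrac\la2u-z,
\]
and consider the pair
\EQ{\label{pair}
 X=-\rho\,b,\qquad q=\rho\,(|b|^2+\tfrac\la2),\qquad\text{for which}\quad m(u)=\rho\,Zu.}
The following identity is the heart of the proof.

\begin{lem}\label{lem id}
For the pair \eqref{pair} we have $h=\rho_+|b|^2$, and for all $u\in C_c^\infty(\Om)$
\EQ{\label{id}
 P(u)=\int&-\rho\,\na b(\xi,\xi)+\rho_-(Zu)^2\\
 &+\rho_+\Big[|b|^2|\xi|^2-z^2+\frac\la2|b|^2u^2+\frac{\la^2}4u^2\Big]dx.}
\end{lem}
\begin{proof}
Note that $\rho=\rho_++\rho_-$ and $\na\rho=(\rho_+-\rho_-)b$. By \eqref{b},
\[
 \dv X=\la\rho+2\rho_-|b|^2,\qquad \psi^{-2}\dv(\psi^2X)=\la\rho-2\rho_+|b|^2.
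\]
The first formula gives $h$. Write $u=\psi v$. Then $\xi=\psi\na v$ and
\[
 -\De u=-\psi^{-1}\dv(\psi^2\na v)+\la u,\qquad m(u)=\psi\big(X\cdot\na v+\tfrac\la2\rho v\big).
\]
For $u\in C_c^\infty(\Om)$ we have $P(u)=-\int m(u)\De u$ and $\int u\,m(u)=\int hu^2$. Integration by parts therefore gives
\begin{align*}
 P(u)&=\int\na X(\xi,\xi)+h|\xi|^2+\tfrac\la2u\na\rho\cdot\xi+\la hu^2\,dx\\
 &=\int-\rho\na b(\xi,\xi)+(\rho_--\rho_+)\big(z^2-\tfrac\la2uz\big)+\rho_+|b|^2(|\xi|^2+\la u^2)\,dx.
\end{align*}
From the integrand we subtract
\[
 \tfrac\la4\dv(\rho u^2b)=\tfrac\la2\rho\,uz+\tfrac\la2\rho_+|b|^2u^2-\tfrac{\la^2}4\rho u^2,
\]
whose integral is zero. Apart from the term containing $\na b$, the coefficient of $\rho_-$ becomes $z^2-\la uz+\la^2u^2/4=(Zu)^2$, and that of $\rho_+$ becomes the bracket in \eqref{id}.
\end{proof}

For $\rho\ge0$, all terms of \eqref{id} are nonnegative as long as $s\rho$ is nondecreasing and $\rho/s$ is nonincreasing. We will take $\rho=1/s$ on $K$, so that $h$ vanishes there, and switch to a multiple of $s$ in the damping layer. This still leaves $q$ and $h$ unbounded at the boundary. The error from the further cutoff is controlled by the following weighted equipartition estimate.

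\begin{lem}\label{lem equi}
For every $s_0>0$,
\EQ{\label{equi}
 \iint_{\psi\ge s_0}\psi\,(Zu)^2\le2\Lambda\ka^{-1}I+C\Lambda s_0^{-1}\RR.}
\end{lem}
\begin{proof}
Take $X=0$ and $q=1/(\psi+s_0)$. For $u\in C_c^\infty(\Om)$, integration by parts and \eqref{b} give
\[
 P(u)=\int q|\xi|^2+\big(\la q-b\cdot\na q-\tfrac12\De q\big)u^2\,dx.
\]
The coefficient of $u^2$ equals
\[
 \la q\Big(1-\frac{q\psi}2\Big)+q^2|\na\psi|^2\Big(\frac1\psi-q\Big)\ge\frac\la2q.
\]
By density and Fatou's lemma, $P(u)\ge\int q(|\xi|^2+\frac\la2u^2)$ on $H^1_0(\Om)$. Since $q\le1/\ka$ on $K$, \eqref{mult} and \eqref{basic} imply
\[
 \iint q\big(|\xi|^2+\tfrac\la2u^2\big)\le\iint qu_t^2+Cs_0^{-1}\RR\le\ka^{-1}I+Cs_0^{-1}\RR.
\]
By Cauchy-Schwarz and \eqref{psi bounds}, $\psi(Zu)^2\le\Lambda\psi^{-1}(|\xi|^2+\frac\la2u^2)$. It remains to note that $\psi^{-1}\le2q$ where $\psi\ge s_0$.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm convex}}\label{ss concl}
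Mollifying $\max(s,3\ka/4)$ with an even kernel, we obtain a smooth function $w$ such that
\EQ{\label{w}
 &w(s)=3\ka/4\quad(s\le\ka/2),\qquad w(s)=s\quad(s\ge\ka),\\
 &w(s)\ge\max(s,3\ka/4),\qquad 0\le w'\le1.}
In particular $s/w$ is nondecreasing. For $\e>0$, let $s_0=\ka e^{-2/\e}/16$. Choose a smooth nondecreasing $\zeta$ with $\zeta=0$ for $s\le s_0$, $\zeta=1$ for $s\ge\ka/16$, and $s\zeta'\le\e$. Set
\[
 \rho(s)=s\,\zeta(s)/w(s)^2.
\]
From $s\rho=\zeta\cdot(s/w)^2$ and $\rho/s=\zeta/w^2$ we read off
\EQ{\label{rho}
 &\rho_+\ge0,\qquad \rho_+=0\ \text{ for }s\ge\ka,\qquad \rho_+\ge\frac1{16\ka}\ \text{ for }\frac\ka{16}\le s\le\frac\ka2,\\
 &\rho_-\ge-\e\ka^{-2}s\,1_{\{s\ge s_0\}}.}

The pair \eqref{pair} is now smooth with compact support in $D$. It is therefore admissible, and \eqref{id} extends to $H^1_0(\Om)$ by density. We have $q\ge0$ and $h\ge0$, with $h=0$ on $K$, and $X,q,h$ are bounded in terms of $\Lambda,\ka,\e$. So \eqref{mult} and \eqref{basic} give $\int_0^TP(u)\,dt\le C_*\RR$.

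Let $\Sigma=\{\ka/16\le\psi\le\ka/2\}$. Using \eqref{id}, \eqref{b} and \eqref{rho}, and then Lemma \ref{lem equi}, we obtain
\EQ{\label{shell}
 \frac{\la^2}{64\ka}\iint_\Sigma u^2\le\frac\e{\ka^2}\iint_{\psi\ge s_0}\psi(Zu)^2+C_*\RR\le\frac{2\Lambda\e}{\ka^3}I+C_*\RR.}

Fix smooth functions $\chi_0,\theta_0:\R\to[0,1]$ such that $\chi_0=0$ on $(-\infty,\frac1{16}]$, $\chi_0=1$ on $[\frac18,\infty)$, $\theta_0=1$ on $(-\infty,\frac14]$ and $\theta_0=0$ on $[\frac12,\infty)$. Lemma \ref{lem red} applies with
\EQ{\label{cutoffs}
 \chi=\chi_0(\psi/\ka),\qquad\theta=\theta_0(\psi/\ka),\qquad G=1+C_N\Lambda^{1/2}/\ka,}
and $R_0=\max(1,R_2)$, and we have $S\subset\Sigma$. Together with \eqref{shell} it gives
\[
 I\le A'\e I+C_*\RR,
\]
where $A'=A'(N,R_2,\de,C_1)$ is independent of $\e$. Taking $\e=1/(2A')$ proves \eqref{goal2}, hence (A) and Theorem \ref{thm convex}. \qed

\section{Proof in the obstacle case: Theorem \ref{thm obst}}
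By Sections \ref{ss trunc} and \ref{ss mult}, it suffices to prove \eqref{goal2} when $K\ne\emptyset$.

We begin with (ii). Let $L\ge1$ and suppose that $\de\ge L+3$, so that $\{r<L+3\}\subset D$. Take $\theta=\min(1,(r-L)_+)$, and $\chi\in C_c^\infty(\{r<L+3\})$ with $\chi=1$ for $r\le L+1$ and $|\na\chi|\le1$. Lemma \ref{lem red} and \eqref{agmon} give
\[
 I\le C_N(1+C_1)(R+L+3)^3e^{-L}I+C_*\RR.
\]
The coefficient of $I$ is at most $1/2$ if $L$ is a large multiple, depending only on $N$, of $\log((2+R)(2+C_1))$. Under \eqref{cond f} we may take $C_1=C_0+N$, and under \eqref{cond f2} the constant $C_1$ is bounded as in Section \ref{ss trunc}. This proves (ii).

For (i), keep this value of $L$. If $\mu=1$ and the radius of $D$ is at least $R+L+3$, then \eqref{asm a} holds with $\de=L+3$, and the argument above applies. Otherwise $D\subset B_{R_2}$ with $R_2=R+L+3$, and we repeat Sections \ref{ss ground} and \ref{ss concl} with the eigenfunction $\psi$ of the ball $D$. The obstacle matters there only for the admissibility of \eqref{pair}. Since $\psi$ is radially decreasing, $X=-\rho b$ is a nonnegative multiple of $x$, so the pair is admissible. \qed

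\section{Proof of the sharp rate: Theorem \ref{thm rate}}
\subsection{Lower bound}
We may take $R=\sup_D|x|$. In this section implicit constants depend only on $D,a_0,M,C_1$. By Section \ref{ss trunc}, we have to show that $I\lec\de^{-3}E_0$. It suffices to consider small $\de$, because \eqref{asm a} remains true when $\de$ is decreased.

Schauder's estimates and Hopf's lemma show that $\psi\in C^2(\overline D)$, $d\lec\psi\lec d$, and $|\na\psi|\gec1$ near $\p D$. Hence \eqref{psi bounds} holds with $\Lambda$ depending only on $D$, and with $\ka$ a fixed multiple of $\de$.

The smoothness allows us to dispense with the logarithmic cutoff. With $w$ as in \eqref{w}, we use \eqref{pair} with $\rho(s)=s^2/w(s)^3$, that is,
\[
 X=-\frac{\psi\na\psi}{w(\psi)^3},\qquad q=\frac{|\na\psi|^2+\la\psi^2/2}{w(\psi)^3}.
\]
Both belong to $C^1(\overline D)$. As $n\to\infty$, the fields $\chi_0(n\psi)X\in C_c^\infty(D)$ and their first derivatives converge boundedly and pointwise in $D$ to those of $X$. So \eqref{mult} holds for $(X,q)$. We have
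\[
 \rho_+=\sigma\rho,\qquad\rho_-=(1-\sigma)\rho,\qquad\sigma=\frac32\Big(1-\frac{sw'}w\Big)\in\Big[0,\frac32\Big],
\]
where $\sigma=0$ for $s\ge\ka$ and $\sigma=3/2$ for $s\le\ka/2$. Consequently
\EQ{\label{sizes}
 &\rho\le2/\ka,\qquad |X|+q+h\lec\ka^{-3},\\
 &h=0\ \text{ on }K,\qquad h\gec\ka^{-3}\ \text{ on }\{\psi\le\ka/2\}.}

We claim that, for small $\ka$ and all $u\in H^1_0(D)$,
\EQ{\label{coerc}
 P(u)\ge\frac14\int\rho(Zu)^2+\la hu^2\,dx.}
By density and Fatou's lemma, it suffices to compare the integrands of \eqref{id} and \eqref{coerc}. Where $\sigma\le1/2$, the required inequality follows from \eqref{b}. Where $\sigma>1/2$, we have $\psi<\ka$. For small $\ka$ this ensures that $|b|^2\ge16\la$ and $\|\na^2\psi\|/\psi\le|b|^2/8$. Since $-\na b=b\otimes b-\na^2\psi/\psi$, we get
\[
 -\na b(\xi,\xi)+\sigma(|b|^2|\xi|^2-z^2)\ge\tfrac78z^2\ge\tfrac34(Zu)^2-2\la^2u^2,
\]
where we used $(Zu)^2\le\frac76z^2+\frac74\la^2u^2$. Moreover $1-\sigma\ge-1/2$ and $\sigma\la|b|^2/4\ge2\la^2$. This proves \eqref{coerc}.

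The first inequality of \eqref{mult}, together with \eqref{coerc}, \eqref{sizes} and \eqref{basic}, yields
\[
 \frac14\iint\rho(Zu)^2+\frac\la4\iint hu^2-\iint a|u_t|\,\rho|Zu|\lec\ka^{-3}E_0.
\]
The damping term is absorbed by means of
\[
 \iint a|u_t|\,\rho|Zu|\le\frac14\iint\rho(Zu)^2+\iint\rho a^2u_t^2\le\frac14\iint\rho(Zu)^2+\frac{ME_0}\ka.
\]
In view of \eqref{sizes}, we arrive at
\[
 \iint_{\psi\le\ka/2}u^2\lec E_0.
\]
Now apply Lemma \ref{lem red} with the cutoffs \eqref{cutoffs}, for which $G\lec\ka^{-1}$. The constants in that lemma do not depend on $\de$, so
\[
 I\lec\ka^{-3}E_0+\ka^{-1}(E_0I)^{1/2}.
\]
Hence $I\lec\ka^{-3}E_0\lec\de^{-3}E_0$, as required.

\subsection{Upper bound}
Let $f=0$ and $a=a_01_{\{d<\de\}}$. Let $u$ be the solution with data $(\psi,0)$, and let $v=\psi\cos(t\sqrt{\la+\mu})$. The difference $y=u-v$ has zero data and solves
\[
 y_{tt}+ay_t-\De y+\mu y=-av_t.
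\]
Its energy identity gives $\iint ay_t^2\le\iint a|v_ty_t|$, and so $\iint au_t^2\le4\iint av_t^2$. Since $\int_{d<\de}\psi^2\,dx\lec\de^3$, we deduce from \eqref{energy id} that
\[
 E(u;T)\ge(1-C'\de^3T)E(u;0),\qquad C'=C'(D,a_0).
\]
At $T=1/(2C'\de^3)$, the bound \eqref{exp dec} therefore forces $e^{\ga T}\le4$, that is, $\ga\le2C'\de^3\log4$. \qed

\end{document}
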